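\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Hypersurfaces with many nodes]{Hypersurfaces with many nodes: the cases of $\PP^4$, $\PP^6$ and $\PP^8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A classical problem asks for the largest number of nodes on a hypersurface of degree $d$ in $\PP^n$. For threefolds in $\PP^4$ and large $d$, the best lower bound has been $\frac{7}{18}d^4+O(d^3)$ since Chmutov's work of 1992. We construct, in every degree $d\ge3$, a nodal threefold with at least $\binom d2^2+\frac14\binom{2d-2}{4}$ nodes, which raises the leading coefficient to $\frac5{12}$. We also raise it from $\frac5{16}$ to $\frac7{20}$ in $\PP^6$, and from $\frac{35}{128}$ to $\frac{1299}{4480}$ in $\PP^8$. In particular, Chmutov's constructions are not asymptotically optimal in these dimensions.
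\end{abstract}

\maketitle

\section{Introduction}

A singular point of a hypersurface is a \emph{node} if a local equation has non-degenerate Hessian there. Let $\mu_n(d)$ be the largest number of nodes on a hypersurface of degree $d$ in $\PP^n$ that has no other singularities.

For $n=2$ a union of general lines is extremal, and $\mu_2(d)=\binom d2$. For $n\ge3$ the exact value is known only in low degrees. It is already unknown for quintic threefolds, where Hirzebruch \cite{Hz} found $126$ nodes and van Straten \cite{vS} found $130$. For fixed $n$ the function $\mu_n(d)$ has order $d^n$, and the first question is its leading coefficient.

\begin{problem}\label{prob}
{\it Determine the behaviour of $\mu_n(d)/d^n$ as $d\to\infty$.}
\end{problem}

Upper bounds were proved by Varchenko \cite{Va} for all $n$, and by Miyaoka \cite{Mi} for $n=3$. The standard lower bounds are due to Chmutov and use equations in separated variables. For even $n$, a sum of $n$ Chebyshev polynomials gives the coefficient $2^{-n}\binom{n}{n/2}$ (see \cite{AGV}). This is $\frac38$, $\frac5{16}$ and $\frac{35}{128}$ for $n=4,6,8$. In \cite{Ch}, Chmutov used the folding polynomials of the root system $A_2$ to reach $\frac7{18}$ for $n=4$.

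Terms of lower order were later improved by Labs \cite{La} for $n\ge5$, and by Escudero \cite{Es} for $n=4$ and $3\mid d$. To our knowledge, the three leading coefficients $\frac7{18}$, $\frac5{16}$ and $\frac{35}{128}$ have not been improved. We show that none of them is optimal, beginning with threefolds.

\begin{theorem}\label{four}
For every $d\ge3$,
\[
\mu_4(d)\ \ge\ \binom d2^2+\frac14\binom{2d-2}{4}\ =\ \frac5{12}\,d^4+O(d^3).
\]
\end{theorem}

\begin{remark}
(1) For $d=3$ the theorem gives $10$ nodes, as on the Segre cubic.

(2) Put $T=\binom{d-1}2$. The threefolds of \cite{Ch} and \cite{Es} have at most $\binom d2^2+\frac19(5T^2+2T+2)$ nodes. Theorem \ref{four} gives more for every $d\ge8$. The first values are these.
\[
\begin{array}{|l|c|c|c|c|c|}\hline
d&8&9&10&11&12\\ \hline
\text{Chmutov, Escudero}&1029&1738&2745&4150&6049\\ \hline
\text{Theorem \ref{four}}&1035&1751&2790&4237&6185\\ \hline
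\end{array}
\]
\end{remark}

Our second result treats the next two even dimensions.

\begin{theorem}\label{sixeight}
As $d\to\infty$ through all integers,
\[
\mu_6(d)\ \ge\ \frac7{20}\,d^6-O(d^5),\qquad
\mu_8(d)\ \ge\ \frac{1299}{4480}\,d^8-O(d^7).
\]
\end{theorem}

\begin{remark}
These theorems do not solve Problem \ref{prob} completely, and we do not claim that the new coefficients are optimal. Table \ref{coef} compares them with the earlier lower bounds and with Varchenko's upper bound.
\end{remark}

\begin{table}[ht]
\caption{Leading coefficients}\label{coef}
\renewcommand\arraystretch{1.5}
\[
\begin{array}{|c|c|c|c|}\hline
n&\text{earlier lower bound}&\text{new lower bound}&\text{Varchenko's bound}\\ \hline
4&\frac7{18}\approx0.389&\frac5{12}\approx0.417&\frac{11}{24}\approx0.458\\ \hline
6&\frac5{16}\approx0.313&\frac7{20}=0.350&\frac{151}{360}\approx0.419\\ \hline
8&\frac{35}{128}\approx0.273&\frac{1299}{4480}\approx0.290&\frac{15619}{40320}\approx0.387\\ \hline
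\end{array}
\]
\end{table}

We outline the proof of Theorem \ref{sixeight}. Let $C\subset\PP^3$ be an elliptic quartic cut out by two diagonal quadrics, and consider a divisor
\[
D:\quad\sum_{k=0}^3c_k\,X_k(P_1)\cdots X_k(P_n)=0
\]
on $C^n$. Its singular points are governed by a logarithmic $1$-form on $\PP^1$ with at most four poles. This lets us locate them and show, under one simple condition on the $c_k$, that all of them are nodes (Proposition \ref{sing}). We pull $D$ back by an \'etale covering of $C$ of degree $d$, descend it to a weighted projective space, and pull it back to $\PP^n$. No singularity worse than a node appears. Moreover, the ratio of the number of nodes to the self-intersection number of the divisor drops by at most $O(1/d)$ (Proposition \ref{transfer}). Finally we choose $C$ and $D$ with tetrahedral symmetry, which makes this ratio large. Theorem \ref{four} follows from a simpler version of the argument, with two products in place of four.

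Several ingredients have earlier sources. Differences of two products and pull-backs under branched coverings are classical ways of producing singular surfaces, going back to Rohn and B.~Segre (see \cite{La}). Hirano \cite{Hi} used towers of coverings to improve an asymptotic bound for cusps of plane curves. The rational functions that we use are obtained as Latt\`es maps are (see \cite{Ml}). Their symmetric products are familiar in complex dynamics from the work of Ueda. The weighted projective space is the one that Looijenga \cite{Lo} attaches to the root system $D_n$. Our examples are modelled on special theta divisors, the one for $n=4$ being due to Varley \cite{Vr} (see Remark \ref{theta}). The proofs below do not depend on these works.

All varieties are complex.

\bigskip {\bf Notation}

\medskip\noindent
$\bullet$ $[x,x']$: the determinant of $x,x'\in\CC^2$.\\
$\bullet$ A point of $\PP^1$ and a vector representing it are denoted by the same letter.\\
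$\bullet$ $V_n\cong\CC^{n+1}$: the space of binary forms of degree $n$.\\
$\bullet$ $\alpha_k\propto\beta_k$: there is $\lambda\in\CC^*$ with $\alpha_k=\lambda\beta_k$ for all $k$ in the stated range.\\
$\bullet$ $\omega=e^{2\pi i/3}$.

\section{Nodal polynomials and branched coverings}

Let $\CC^*$ act linearly on $\CC^{n+1}$ with positive weights, and let $G$ be a weighted homogeneous polynomial of degree $d\ge1$. By Euler's formula, $G$ vanishes at its critical points.

\begin{definition}
The polynomial $G$ is \emph{nodal} if its Hessian has rank $n$ at every non-zero critical point. A \emph{critical orbit} is the $\CC^*$-orbit of a non-zero critical point.
\end{definition}

The critical locus of a nodal polynomial has dimension at most one, so there are finitely many critical orbits. If all weights are $1$, then $G$ is nodal exactly when it defines a hypersurface in $\PP^n$ with only nodes, and the nodes are the critical orbits.

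The first lemma shows that nodes do not get worse under descent.

\begin{lemma}\label{descent}
Let $U\subset\CC^n$ be open and let $\sigma:U\to\CC^{n+1}\setminus\{0\}$ be holomorphic. Put $g=G\circ\sigma$ and $\tilde\sigma(\lambda,z)=\lambda\cdot\sigma(z)$ for $\lambda\in\CC^*$. Let $z$ be a zero of $g$ which is either a regular point of $g$ or a node. Then the following are equivalent.
\begin{enumerate}
\item $\sigma(z)$ is a critical point of $G$.
\item $z$ is a node, and $d\tilde\sigma$ is invertible at $(1,z)$.
\end{enumerate}
When they hold, the Hessian of $G$ at $\sigma(z)$ has rank $n$.
\end{lemma}

\begin{proof}
We have $G\circ\tilde\sigma=\lambda^dg$, so (2) implies (1). Assume (1). Then $dg(z)=0$, so $z$ is a node. Hence the kernel of the Hessian of $\lambda^dg$ at $(1,z)$ is spanned by $\partial_\lambda$. This Hessian is the pull-back of the Hessian of $G$ by $d\tilde\sigma$, so $\ker d\tilde\sigma\subset\CC\partial_\lambda$. Since $\sigma(z)\neq0$ and the weights are positive, $d\tilde\sigma(\partial_\lambda)\ne0$. Thus $d\tilde\sigma$ is invertible, and both Hessians have rank $n$.
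\end{proof}

\begin{lemma}\label{weights}
Let $n\ge4$, and let $\CC^{n+1}$ have four coordinates $y=(y_0,\dots,y_3)$ of weight $1$ and $n-3$ coordinates of weight $2$. Suppose that $G$ is nodal of degree $d$ and has $M$ critical orbits on which $y\ne0$. Then $\mu_n(d)\ge2^{n-3}M$.
\end{lemma}

\begin{proof}
Consider maps $\rho:\CC^{n+1}\to\CC^{n+1}$ given by four linear and $n-3$ quadratic forms. Then $G\circ\rho$ is an ordinary form of degree $d$. A general $\rho$ satisfies $\rho^{-1}(0)=\{0\}$ and is finite of degree $2^{n-3}$. The evaluation map $(\rho,w)\mapsto\rho(w)$ is a submersion where $w\ne0$. So, by generic smoothness, a general $\rho$ is transversal to $\{G=0,\ dG\ne0\}$ and to each critical orbit.

The non-zero critical points of $G\circ\rho$ are therefore the points $w$ lying over critical orbits. At such a point the image of $d\rho$ contains the tangent line of the orbit, by homogeneity. Transversality then shows that $d\rho$ is invertible at $w$. Hence $G\circ\rho$ is nodal, and each non-zero critical point of $G$ has $2^{n-3}$ distinct preimages. If $y\neq0$ at that point, no two of the preimages are proportional.
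\end{proof}

We shall need the following standard rational functions (cf.\ \cite{Ml}).

\begin{lemma}\label{lattes}
Let $B\subset\PP^1$ consist of four points, and let $d\ge1$. There are a map $L:\PP^1\to\PP^1$ of degree $d$ and a set $B'\subset L^{-1}(B)$ of four points such that $L$ has ramification index $2$ on $L^{-1}(B)\setminus B'$ and is unramified elsewhere.
\end{lemma}

\begin{proof}
Write the double cover branched over $B$ as $E\to E/\pm1=\PP^1$, with $E=\CC/\Lambda$. Choose a sublattice $\Lambda'\subset\Lambda$ of index $d$, and put $E'=\CC/\Lambda'$. The \'etale map $E'\to E$ induces a map $L:E'/\pm1\to E/\pm1$ of degree $d$. Let $B'$ be the branch locus of $E'\to E'/\pm1$. The assertion follows by computing the ramification indices of $E'\to E/\pm1$ in two ways.
\end{proof}

\section{Divisors on powers of an elliptic quartic}

In this section $4\le n\le8$.

\begin{notation}\label{not}
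Fix pairwise non-proportional linear forms $\ell_0,\dots,\ell_3$ on $\CC^2$, and numbers $\gamma_0,\dots,\gamma_3\in\CC^*$.
\begin{enumerate}
\item $e_k\in\PP^1$ is the zero of $\ell_k$, and $B=\{e_0,\dots,e_3\}$.
\item $C$ is the quotient of
\[
\{(x,X)\in(\CC^2\setminus\{0\})\times\CC^4\mid X_k^2=\ell_k(x),\ k=0,\dots,3\}
\]
by $\CC^*$, acting with weight $2$ on $x$ and weight $1$ on $X$. The map $x:C\to\PP^1$ is a connected Galois covering of degree $8$, whose group changes the signs of the $X_k$. It has index $2$ over $B$ and is unramified elsewhere, so $C$ is a smooth curve of genus one.
\item $\sum_ka_k\ell_k^2=0$ is the linear relation among the $\ell_k^2$, unique up to a scalar. Any three of the $\ell_k^2$ are independent, so all $a_k$ are non-zero.
\item $c_k=a_k\gamma_k^{-1/2}$, for any choice of square roots, and $D\subset C^n$ is the divisor
\[
\Theta:=A_0+A_1+A_2+A_3=0,\qquad A_k=c_k\prod_{i=1}^nX_k(P_i).
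\]
We write $x_i=x(P_i)$.
\end{enumerate}
\end{notation}

\subsection{} We first describe the singular points of $D$.

\begin{definition}
Let $u\ne v$ be points of $\PP^1$ and let $0\le j\le n$. Assume that $j\ge2$ if $u\in B$, and that $n-j\ge2$ if $v\in B$. The triple $(u,v,j)$ is \emph{admissible} if
\begin{equation}\label{adm}
\gamma_k\propto\ell_k(u)^{j-2}\,\ell_k(v)^{n-j-2}\qquad\text{for all $k$ with }e_k\notin\{u,v\}.
\end{equation}
We identify $(u,v,j)$ with $(v,u,n-j)$. The \emph{mass} of the triple is
\[
\frac{2^{n-3}\,\varepsilon(u,j)\,\varepsilon(v,n-j)}{j!\,(n-j)!},\qquad\text{where}\quad
\varepsilon(w,m)=\begin{cases}2^{1-m}&\text{if }w\in B,\\ 1&\text{if }w\notin B.\end{cases}
\]
\end{definition}

\begin{proposition}\label{sing}
Assume that there is no $w\in\PP^1$ such that
\begin{equation}\label{bad}
\gamma_k\propto\ell_k(w)^{n-4}\qquad\text{for all $k$ with }e_k\ne w.
\end{equation}
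Then the following hold.
\begin{enumerate}
\item Every singular point of $D$ is a node.
\item Let $N$ be the number of nodes. Then $N/(4^nn!)$ is the sum of the masses of the admissible triples, increased by $\frac1{16}$ if $n=8$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P=(P_1,\dots,P_n)\in D$. The linear map
\[
\operatorname{Sym}^2\CC^2\to\Big\{A\in\CC^4\Bigm|\sum A_k=0\Big\},\qquad uv\mapsto\big(a_k\ell_k(u)\ell_k(v)\big)_k,
\]
is injective, since the $\ell_k^2$ span the quadratic forms. It is therefore bijective. So, unless all $A_k$ vanish at $P$, there is a unique unordered pair $u,v\in\PP^1$, possibly with $u=v$, such that
\begin{equation}\label{pair}
A_k(P)\propto a_k\,\ell_k(u)\,\ell_k(v),\qquad k=0,\dots,3.
\end{equation}

Replacing $\ell_k,X_k,a_k,\gamma_k,c_k$ by $t^2\ell_k,\ tX_k,\ t^{-4}a_k,\ t^{2n-8}\gamma_k,\ t^{-n}c_k$ for one index $k$ affects neither $D$ nor the conditions \eqref{adm}, \eqref{bad}, \eqref{pair}. We may thus choose an affine coordinate $x$ in which the $e_k$, the $x_i$, $u$ and $v$ are finite, and assume that
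\[
\ell_k=x-e_k,\qquad a_k=\frac1{f'(e_k)},\qquad\text{where } f(x)=\prod_k(x-e_k).
\]
Near $P$, for suitable branches of the square roots,
\[
\Theta=\sum_kc_k\prod_i(x_i-e_k)^{1/2}.
\]
As local coordinate on the $i$-th factor we use $x_i$ if $x_i(P)\notin B$, and $z_i=(x_i-e_k)^{1/2}$ if $x_i(P)=e_k$. In the second case the $A_l$ with $l\ne k$ are even in $z_i$, while $A_k$ is a unit times the product of all the coordinates $z_{i'}$ with $x_{i'}(P)=e_k$. Hence
\begin{equation}\label{twice}
\frac{\partial\Theta}{\partial z_i}(P)=0\iff e_k\text{ occurs at least twice among }x_1(P),\dots,x_n(P).
\end{equation}

\medskip
Case 1: all $A_k$ vanish at $P$. Every $e_k$ then occurs among the $x_i$. By \eqref{twice} and $n\le8$, the point $P$ is singular exactly when $n=8$ and every $e_k$ occurs twice. After renumbering, the quadratic part of $\Theta$ is a combination of $z_1z_2$, $z_3z_4$, $z_5z_6$, $z_7z_8$ with non-zero coefficients, so $P$ is a node. Each $e_k$ has four preimages in $C$, so there are $4^8\cdot8!/16$ such points.

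\medskip
Case 2: some $A_k$ is non-zero at $P$. From now on $A_k$ and $x_i$ denote values at $P$. By \eqref{pair} there is $\kappa\ne0$ with
\begin{equation}\label{kappa}
A_k=2\kappa\,a_k(u-e_k)(v-e_k).
\end{equation}
Partial fractions give
\[
\varphi(x):=\frac12\sum_k\frac{A_k}{x-e_k}=\kappa\,\frac{(x-u)(x-v)}{f(x)}.
\]
If $x_i\notin B$, then $\partial\Theta/\partial x_i=\varphi(x_i)$ at $P$. Also, $e_k$ occurs among the $x_i$ if and only if $A_k=0$, that is, if and only if $e_k\in\{u,v\}$. With \eqref{twice}, this shows that $P$ is singular exactly when every $x_i$ lies in $\{u,v\}$ and each point of $\{u,v\}\cap B$ occurs at least twice.

Suppose that $P$ is singular, with $j$ of the $x_i$ equal to $u$ and the other $n-j$ equal to $v$. Squaring \eqref{kappa} gives
\begin{equation}\label{square}
4\kappa^2\gamma_k=(u-e_k)^{j-2}(v-e_k)^{n-j-2}\qquad\text{for }e_k\notin\{u,v\}.
\end{equation}
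If $u=v$, this is \eqref{bad} with $w=u$. So $u\ne v$, and $(u,v,j)$ is admissible.

We now compute the Hessian. For $i\ne i'$ with $x_i,x_{i'}\notin B$,
\[
\frac{\partial^2\Theta}{\partial x_i\partial x_{i'}}=\frac14\sum_k\frac{A_k}{(x_i-e_k)(x_{i'}-e_k)}
=\begin{cases}-\dfrac{\varphi(x_i)-\varphi(x_{i'})}{2(x_i-x_{i'})}=0&\text{if }x_i\ne x_{i'},\\[3mm]
-\frac12\varphi'(x_i)&\text{if }x_i=x_{i'},\end{cases}
\]
and $\partial^2\Theta/\partial x_i^2=\frac12\varphi'(x_i)$. If $u\in B$, the Taylor series of $\Theta$ has no term of total degree one in the coordinates $z_i$ that belong to $u$, and likewise for $v$. In all cases, therefore, the Hessian is the direct sum of a block for $u$ and a block for $v$. By symmetry it is enough to treat the block for $u$, with $j\ge1$.

If $u\notin B$, the block is $\varphi'(u)(I-\frac12J)$, where $J$ is the $j\times j$ matrix with all entries $1$. Here $\varphi'(u)\ne0$ because $u\ne v$. So the block is degenerate only if $j=2$. But then \eqref{square} is \eqref{bad} with $w=v$, which is excluded.

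If $u=e_k$, then $\varphi$ is regular at $e_k$, with $\varphi(e_k)=\kappa a_k(e_k-v)\ne0$. For $j\ge3$ the corresponding quadratic part of $\Theta$ is $\varphi(e_k)\sum z_i^2$, which is non-degenerate. For $j=2$ it is
\[
\varphi(e_k)(z_1^2+z_2^2)+\alpha z_1z_2,\qquad\text{where }\alpha^2=a_k^2\gamma_k^{-1}(v-e_k)^{n-2}.
\]
This form is degenerate only if $\alpha^2=4\varphi(e_k)^2$, that is, only if $4\kappa^2\gamma_k=(v-e_k)^{n-4}$. Together with \eqref{square}, this again gives \eqref{bad} with $w=v$. This proves (1).

\medskip
It remains to count the points of Case 2. Each of them determines one admissible triple. Conversely, fix an admissible $(u,v,j)$, and put $r=\#(\{u,v\}\cap B)$. There are $\binom nj$ tuples $(x_i)$ with $j$ entries $u$ and $n-j$ entries $v$. If $m$ of the entries lie in $B$, each tuple has $8^n2^{-m}$ preimages in $C^n$.

At these preimages $r$ of the $A_k$ vanish, and by \eqref{adm} the other $4-r$ satisfy \eqref{pair} up to signs. Up to a common sign there are $2^{3-r}$ sign patterns. The Galois group of $C\to\PP^1$, acting on $P_1$, permutes them transitively, so they occur equally often. Exactly one pattern gives \eqref{pair}. The points with this pattern lie on $D$, and they are singular by the criterion above. The triple therefore accounts for
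\[
\binom nj\,8^n\,2^{r-m-3}
\]
nodes, which is $4^nn!$ times its mass. This proves (2).
\end{proof}

\subsection{} Next we pass from $D$ to hypersurfaces of arbitrary degree in $\PP^n$.

\begin{proposition}\label{transfer}
If $D$ has $N$ nodes and no other singular point, then
\[
\mu_n(d)\ \ge\ \frac{N}{4^n\,n!}\,d^n-O(d^{n-1}).
\]
\end{proposition}

\begin{proof}
Take $L$ and $B'=\{e_0',\dots,e_3'\}$ as in Lemma \ref{lattes}, and regard $L$ as a homogeneous map $\CC^2\to\CC^2$ of degree $d$. Put $\ell'_l=[\,\cdot\,,e'_l]$. Let $C'$ be the curve $Y_l^2=\ell_l'(s)$, $l=0,\dots,3$, formed as in Notation \ref{not}(2). By Lemma \ref{lattes} there are binary forms $R_k$ such that
\[
\ell_k\circ L=R_k^2\prod_{l\in J_k}\ell'_l,\qquad\text{where }J_k=\{l\mid L(e'_l)=e_k\}.
\]
The formulas
\[
x=L(s),\qquad X_k=R_k(s)\prod_{l\in J_k}Y_l
\]
define a morphism $\psi:C'\to C$ over $L$. It has degree $d$, and it is \'etale because both curves have genus one. So the pull-back $D'\subset(C')^n$ of $D$ has $Nd^n$ nodes and no other singular point.

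Consider
\[
W=\{(F,y)\in V_n\times\CC^4\mid y_l^2=F(e_l'),\ l=0,\dots,3\},
\]
with $F$ of weight $2$ and $y$ of weight $1$. The $y_l$ and the values of $F$ at $n-3$ further points are global coordinates on $W$. They identify it with the weighted space of Lemma \ref{weights}. To $n$ points of $C'$ with representatives $(s_i,Y^{(i)})$ we attach
\begin{equation}\label{sigma}
F=\prod_i[s_i,\,\cdot\,],\qquad y_l=\prod_iY_l^{(i)}.
\end{equation}
Every non-zero point of $W$ arises in this way: factor $F$, choose the $Y^{(i)}$, and correct the signs of the $Y_l^{(1)}$.

The product $\prod_iR_k(s_i)$ is, up to a constant, the resultant of $R_k$ and $F$. It is thus a form $r_k(F)$ of degree $\deg R_k$ on $V_n$. The polynomial
\[
G=\sum_{k=0}^3c_k\,r_k(F)\prod_{l\in J_k}y_l
\]
is weighted homogeneous of degree $2\deg R_k+\#J_k=d$. After a local holomorphic choice of representatives, \eqref{sigma} becomes a map $\sigma$ from a chart of $(C')^n$ to $W\setminus\{0\}$, and $G\circ\sigma$ is a local equation of $D'$. By Lemma \ref{descent}, $G$ is nodal.

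Call a node of $D'$ \emph{good} if the points $s_1,\dots,s_n\in\PP^1$ are distinct and lie outside $B'$. The nodes of $D'$ over a node of $D$ form a product of $n$ sets with $d$ elements each. In such a product, each condition $s_i=s_{i'}$ or $s_i=e'_l$ holds at no more than $8d^{n-1}$ points. So there are $Nd^n-O(d^{n-1})$ good nodes.

At a good node all $y_l$ are non-zero, so $W\to V_n$ is a local isomorphism there. The $s_i$ are local coordinates on $(C')^n$, and they are simple roots of $F$. Hence $d\tilde\sigma$ is invertible, and by Lemma \ref{descent} the node gives a critical orbit of $G$ with $y\ne0$.

This orbit determines the set $\{s_1,\dots,s_n\}$ and the point $(y_0:\dots:y_3)$. The latter takes eight values, equally often, on the $8^n$ points over a given $(s_1,\dots,s_n)$. So at most $8^{n-1}n!$ good nodes give the same orbit. Lemma \ref{weights} now yields
\[
\mu_n(d)\ \ge\ 2^{n-3}\cdot\frac{Nd^n-O(d^{n-1})}{8^{n-1}\,n!}=\frac{N}{4^n\,n!}\,d^n-O(d^{n-1}).\qedhere
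\]
\end{proof}

\section{Proof of Theorem \ref{four}}

Apply Lemma \ref{lattes} to the group $B$ of fourth roots of unity. The map $L$ has $2d-2$ critical points. All of them are simple, and their values lie in $B$. Since $0$ and $\infty$ are not critical values, we can write
\[
L=\frac PQ,\qquad P=\prod_{a=1}^d[\,\cdot\,,p_a],\qquad Q=\prod_{a=1}^d[\,\cdot\,,q_a],
\]
where the $2d$ points $p_a,q_a\in\PP^1$ are distinct. For $\eta\in B$, let $Z_\eta\subset\PP(V_4)=\PP^4$ be the hypersurface of degree $d$ with equation
\[
G_\eta(F)=\prod_{a=1}^dF(p_a)-\eta\prod_{a=1}^dF(q_a)=0.
\]
Substituting $F=\prod_{i=1}^4[s_i,\,\cdot\,]$ gives the divisor
\[
D_\eta:\quad\prod_{i=1}^4P(s_i)-\eta\prod_{i=1}^4Q(s_i)=0
\]
on $(\PP^1)^4$.

\medskip
{\bf Step 1.} All singular points of $D_\eta$ are nodes. They are the points of the following two kinds.
\begin{enumerate}
\item Two of the $s_i$ are zeros of $P$, and the other two are zeros of $Q$.
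\item All $s_i$ are critical points of $L$, and $\prod_iL(s_i)=\eta$.
\end{enumerate}

\begin{proof}
At a point of $D_\eta$, either both products vanish or neither does. If both vanish, then after renumbering the local equation is
\[
\alpha\,z_1\cdots z_a+\beta\,z_{a+1}\cdots z_{a+b}=0,
\]
with units $\alpha,\beta$ and with $a,b\ge1$, $a+b\le4$. The point is singular exactly when $a=b=2$, and it is then a node.

If neither vanishes, the local equation is $\sum_i\log L(s_i)=\text{const}$. The point is singular exactly when every $s_i$ is critical for $L$. The Hessian is then diagonal, and it is non-degenerate because the critical points are simple.
\end{proof}

{\bf Step 2.} Let $N_\eta$ be the number of sets of four distinct critical points of $L$ whose values have product $\eta$. Then $Z_\eta$ has exactly $\binom d2^2+N_\eta$ singular points, and they are nodes.

\begin{proof}
Every non-zero binary quartic is a product of four linear forms. The map $(\lambda,s)\mapsto\lambda\prod_i[s_i,\,\cdot\,]$, defined on charts of $\CC^*\times(\PP^1)^4$, has invertible differential exactly where the $s_i$ are distinct. By Step 1 and Lemma \ref{descent}, the form $G_\eta$ is nodal. Its critical orbits correspond to the nodes of $D_\eta$ with distinct coordinates, taken up to order. There are $\binom d2^2$ of the first kind and $N_\eta$ of the second.
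\end{proof}

A product of four critical values of $L$ lies in $B$, so $\sum_{\eta\in B}N_\eta=\binom{2d-2}4$. Hence $N_\eta\ge\frac14\binom{2d-2}4$ for some $\eta$, and Theorem \ref{four} follows. \qed

\section{Proof of Theorem \ref{sixeight}}

Write $n=4+2h$ with $h\in\{1,2\}$. In an affine coordinate $x$, we take
\[
\ell_k=x-\omega^k,\quad\gamma_k=(-3\omega^{2k})^h\quad(k=0,1,2),\qquad\quad\ell_3=1,\quad\gamma_3=1.
\]
Thus $B=\{1,\omega,\omega^2,\infty\}$. We represent $\infty$ by the vector on which $\ell_0=\ell_1=\ell_2=1$. Below, $m$ ranges over $\{0,1,2\}$.

Let $k\in\{0,1,2\}$ be different from $m$, and put $\zeta=\omega^{k-m}$. From $(1-\zeta)^2=-3\zeta$ and $-2-\zeta=\zeta^2(1-\zeta)$ we obtain
\begin{equation}\label{ids}
\ell_k(\omega^m)^2=-3\omega^{m+k},\qquad\ell_k(-2\omega^m)=\zeta^2\,\ell_k(\omega^m).
\end{equation}
For integers $a,b$ with $a+b=2h$, it follows that
\begin{equation}\label{key}
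\ell_k(\omega^m)^a\,\ell_k(-2\omega^m)^b=\zeta^{2b-h}\gamma_k=\zeta^{a}\gamma_k.
\end{equation}
The last equality holds because $2b-h=3h-2a\equiv a\pmod 3$. For $k=3$ the left-hand side of \eqref{key} equals $1=\gamma_3$.

\medskip
{\bf Step 1.} No point $w$ satisfies \eqref{bad}.

\begin{proof}
If $w=\infty$, then \eqref{bad} gives $\gamma_0=\gamma_1$, which is false. If $w=\omega^m$, then \eqref{key} with $b=0$, compared with the index $k=3$, gives $\zeta^{2h}=1$. This is false as well. If $w\notin B$, then $|\gamma_0|=|\gamma_1|=|\gamma_2|$ forces $w$ to be equidistant from $1,\omega,\omega^2$. So $w=0$, and \eqref{bad} gives $|\gamma_0|=|\gamma_3|$. But $|\gamma_0|=3^h$ and $|\gamma_3|=1$.
\end{proof}

{\bf Step 2.} If $2\le j\le n$ and $j\equiv2\pmod3$, then the four triples
\[
(\infty,0,j),\qquad(\omega^m,-2\omega^m,j)
\]
are admissible.

\begin{proof}
For the last three, use \eqref{key} with $a=j-2$. For the first, note that $n-j-2\equiv2h\pmod3$. Hence $\ell_k(0)^{n-j-2}\propto\omega^{2hk}\propto\gamma_k$ for $k=0,1,2$.
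\end{proof}

{\bf Step 3.} Let $n=8$. Then $(u,v,4)$ is admissible for each of the six pairs $\{u,v\}\subset B$, and for each of the three pairs $\{u,v\}=\{(1\pm\sqrt3)\,\omega^m\}$.

\begin{proof}
Here $\gamma_k=9\omega^k$ for $k\le2$. We must check that $\gamma_k\propto\ell_k(u)^2\ell_k(v)^2$ for $e_k\notin\{u,v\}$.

For $\{u,v\}=\{\infty,\omega^m\}$, the right-hand side is $-3\omega^{m+k}$ by \eqref{ids}, as required.

In the remaining cases $u$ and $v$ are finite. The right-hand side is then $1$ for $k=3$, so we need the value $9\omega^k$ for the relevant $k\le2$. If $\{u,v\}=\{\omega^m,\omega^{m'}\}$ and $k$ is the third index, then $m+m'+k=3$, and \eqref{ids} gives $9\omega^{m+m'+2k}=9\omega^k$.

Finally, $1\pm\sqrt3$ are the roots of $q(x)=x^2-2x-2$. We have $q(1)=-3$, $q(\omega)=3\omega^2$ and $q(\omega^2)=3\omega$, so $q(\xi)^2=9\xi$ whenever $\xi^3=1$. For $\{u,v\}=\{(1\pm\sqrt3)\,\omega^m\}$ this gives
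\[
\ell_k(u)^2\ell_k(v)^2=\omega^{4m}q(\omega^{k-m})^2=9\omega^k.\qedhere
\]
\end{proof}

Table \ref{mass} lists these triples with their masses.

\begin{table}[ht]
\caption{Admissible triples}\label{mass}
\renewcommand\arraystretch{1.5}
\[
\begin{array}{|l||c|c||c|c|c|c|c|}\hline
&\multicolumn{2}{c||}{n=6}&\multicolumn{5}{c|}{n=8}\\ \hline
j&2&5&2&5&8&4&4\\ \hline
\#(\{u,v\}\cap B)&1&1&1&1&1&2&0\\ \hline
\text{number of triples}&4&4&4&4&4&6&3\\ \hline
\text{mass of each}&\frac1{12}&\frac1{240}&\frac1{90}&\frac1{360}&\frac1{161280}&\frac1{1152}&\frac1{18}\\ \hline
\end{array}
\]
\end{table}

By Step 1 and Proposition \ref{sing}, the divisor $D$ has only nodes. For $n=6$ their number $N$ satisfies
\[
\frac N{4^6\,6!}\ \ge\ \frac13+\frac1{60}=\frac{252}{720}=\frac7{20},
\]
and for $n=8$ it satisfies
\[
\frac N{4^8\,8!}\ \ge\ \frac1{16}+\frac2{45}+\frac1{90}+\frac1{40320}+\frac1{192}+\frac16=\frac{11691}{40320}=\frac{1299}{4480}.
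\]
Theorem \ref{sixeight} now follows from Proposition \ref{transfer}. \qed

\begin{remark}\label{theta}
The coordinates $X_k$ on $C$ are, up to scalars, the four Jacobi theta functions. Our three coefficients are $10/4!$, $252/6!$ and $11691/8!$. They should be read as numbers of nodes on theta divisors of principally polarized abelian varieties, divided by the self-intersection number $n!$. The model for $n=4$ is Varley's fourfold with ten vanishing thetanulls \cite{Vr}. The models for $n=6$ and $n=8$ are the abelian varieties attached to the Coxeter--Todd lattice and to $E_8\otimes\mathbb Z[\omega]$. We mention this only to explain the choice of parameters. These identifications are neither proved nor used here.
\end{remark}

\end{document}
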